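\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sB}{\mathsf B}
\newcommand{\sV}{\mathsf V}
\newcommand{\su}{\mathsf u}

\begin{document}
\title{Time-dependent angularly averaged inverse transport\\
from an arbitrarily small part of the boundary}
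\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the time-dependent linear transport equation in a smooth strictly convex body of $\R^3$ that scatters up to its boundary. Sources without angular resolution are placed on an arbitrarily small open subset of the boundary, and the outgoing flux and its first angular moment are recorded on the same set. We prove that these data determine the body, the absorption coefficient, the spatial component of the scattering coefficient and the phase function. The coefficients are smooth and need be neither small nor analytic. The proof decomposes the measurements into echoes, which scattering creates at the non-reflecting boundary and which follow billiard trajectories. The first moment then separates the last chord of a trajectory from the preceding ones.
\end{abstract}

\section{Introduction}

Optical tomography seeks the optical parameters of a body $X$ from the particles that leave it when it is illuminated. In the transport model, these parameters are the total absorption $\sigma(x)$ and the scattering kernel $k(x,v\cdot v')$. The kernel is commonly written $k_0(x)g(v\cdot v')$, where $g$ is the phase function.

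Actual measurements suffer from two limitations. Sources and detectors seldom resolve directions, and they often occupy only a small part $\Sigma$ of the boundary. Bal and Jollivet \cite{BJ} showed that time resolution compensates for the first limitation: time-dependent angularly averaged data determine $\sigma$ and $k_0$. They use the whole boundary and a known phase function. In dimension three they also assume, to recover $k_0$, that $\pa X$ is analytic and that $k$ vanishes near $\pa X$. Their method relies on the earliest particles to reach a detector. When sources and detectors lie in $\Sigma$, these particles only probe the convex hull of $\Sigma$.

This paper treats the two limitations together. Let $X\subset\R^3$ be smooth and strictly convex, let the coefficients be smooth, and let $k$ be positive on $\pa X$. The sources have one fixed angular profile, for instance an isotropic one. The detectors record four angular averages, namely the outgoing flux and the three components of its first moment in $v$. We show that such measurements, made for all times on \emph{any} nonempty open set $\Sigma\subset\pa X$, determine $X$, $\sigma$ and $k=k_0g$. Neither the phase function nor the inaccessible part of the boundary has to be known.

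To our knowledge, no global uniqueness result was available for the linear transport equation with local and angularly averaged data. With angular resolution and the whole boundary, uniqueness is due to Choulli and Stefanov \cite{CS1,CS2}; see \cite{L} for averaged detectors and \cite{B1} for a review. Averaged time-harmonic data on the whole boundary are analyzed at high frequency in \cite{BJLM,BM}, and the instability of averaged stationary data is studied in \cite{B2,BLM,ZZ}. The closest result with local data is that of Chung \cite{C1}. He recovers the single coefficient of a conservative, isotropically scattering medium in a known strictly convex domain from stationary, angularly \emph{resolved} measurements on an open subset of the boundary. Inverse source problems with partial data are treated in \cite{C2,Hu}. For the wave equation, local data are handled by the boundary control method \cite{KKL}, which rests on a unique continuation principle with no known counterpart for angular averages of transport solutions.

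The paper is organized as follows. Section \ref{sec:forward} defines the measurements. Section \ref{sec:echo} decomposes them into echoes (Theorem \ref{thm:echo} and Proposition \ref{prop:plane}) and gives the regularity and the asymptotics of the terms involved (Theorems \ref{thm:reg} and \ref{thm:asy}). The uniqueness results are Theorems \ref{thm:X}--\ref{thm:main} and Corollary \ref{cor} in section \ref{sec:uniq}. They are proved in section \ref{sec:pmain} from four lemmas, which are established in sections \ref{sec:plem1} and \ref{sec:plem2}. Sections \ref{sec:pecho}--\ref{sec:preg} contain the proofs of the results of section \ref{sec:echo}.

Two observations drive the argument. First, although particles leave $X$ freely, the jump of $k$ across $\pa X$ acts as a weak mirror for a front of particles. At modulation frequency $\om$, the reflection costs a factor $\om^{-2}$. The front thus follows a billiard trajectory, and by Poincar\'e recurrence almost every trajectory comes back to $\Sigma$. This provides virtual sources, of unknown strength, on the inaccessible boundary. Second, the mean direction and the angular spread of the returning front are governed by its last chord. They allow us to eliminate the unknown strength, and they yield successively the length of this chord, a derivative of the integral of $\sigma$ along it, and the integral of $k(\cdot,1)$ against the inverse square of the distance to the detector.

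Several ingredients come from earlier work. Stationary phase was applied to angular averages of transport solutions in \cite{BJLM,BM}. Reflected beams were used for elliptic problems with partial data by Eskin \cite{E} and by Kenig and Salo \cite{KS}. There the reflection is imposed by a boundary condition, and one is led to the broken ray transform (see also \cite{I}), which we do not need to invert. Our last steps use John's equation \cite{J} and a weighted variant of the uniqueness theorem for divergent beams in \cite{HSSW}.

\section{The forward problem and the averaged albedo operators}
\label{sec:forward}

\subsection{The transport equation}
We call \emph{medium} a triple $(X,\sigma,k)$ such that
\begin{equation}\label{hyp}
\begin{array}{l}
X\subset\R^3\text{ is bounded, open and convex, }\pa X\text{ is }C^\infty\text{ and contains no segment},\\
0\le\sigma\in C^\infty(\bar X),\quad 0\le k\in C^\infty(\bar X\times[-1,1]),\quad k>0\text{ on }\pa X\times[-1,1].
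\end{array}
\end{equation}
Let $\nu$ be the outward unit normal, $d\mu$ the surface measure, and $\Gamma_\pm=\{(x,v)\in\pa X\times\Sp:\pm\nu(x)\cdot v>0\}$. The functions $\tau_\pm(x,v)=\max\{r\ge0:x\pm rv\in\bar X\}$ are continuous on $\bar X\times\Sp$. We put $\cK u(x,v)=\int_{\Sp}k(x,v\cdot v')u(x,v')dv'$.

Fix $\eta>0$ and two positive functions $S,W\in C^\infty(\R^3\times\Sp)$. For $\phi\in C_c^\infty((0,\eta)\times\pa X)$, consider
\begin{equation}\label{transport}
\begin{array}{l}
\pa_tu+v\cdot\nabla_xu+\sigma u=\cK u\quad\text{in }(0,\infty)\times X\times\Sp,\\
u|_{(0,\infty)\times\Gamma_-}=S(x,v)\phi(t,x),\qquad u|_{t=0}=0.
\end{array}
\end{equation}
Integration along characteristics and iteration give a unique continuous solution, bounded by $Ce^{\|\cK\|t}$, where $\|\cK\|$ is the norm on bounded functions.

\subsection{Local angularly averaged measurements}
For an affine function $q$ on $\R^3$, let
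\[
p_q(x,v)=q(v)W(x,v)\max(\nu(x)\cdot v,0),\qquad \cM_qu(x)=\int_{\Sp}p_q(x,v)u(x,v)dv,\quad x\in\pa X .
\]
The averaged albedo operator of \cite{BJ} with detector profile $qW$ is $A_{S,qW}\phi(t,\cdot)=\cM_qu(t,\cdot,\cdot)$.

Let $(\tilde X,\tilde\sigma,\tilde k)$ be a second medium, whose associated objects carry a tilde. Let $\Sigma\neq\emptyset$ be an open subset of both $\pa X$ and $\pa\tilde X$, with $\nu=\tilde\nu$ on $\Sigma$. The two media have \emph{the same measurements on $\Sigma$} if
\begin{equation}\label{same}
A_{S,qW}\phi=\tilde A_{S,qW}\phi\ \text{ on }(0,\infty)\times\Sigma,\qquad \phi\in C_c^\infty((0,\eta)\times\Sigma),\quad q\in\{1,v_1,v_2,v_3\}.
\end{equation}
By linearity, the equality then holds for every affine $q$.

\subsection{Time-harmonic solutions}
Take a constant $\sigma_0\ge2\max(\|\cK\|,\|\tilde\cK\|)$ and integrate \eqref{transport} against $e^{-(\sigma_0+i\om)t}$, $\om\in\R$. From now on we write $\sigma$ for $\sigma+\sigma_0$, and likewise for $\tilde\sigma$. We extend $\sigma$ and $k$ smoothly to $x\in\R^3$ and set $E(x,y)=\exp(-\int_{[x,y]}\sigma)$. The transformed equation with incoming data $\phi$ on $\bar\Gamma_-$ is $u=\cJ\phi+\cL\cK u$, where, with $\tau_-=\tau_-(x,v)$,
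\begin{align*}
\cJ\phi(x,v)&=e^{-i\om\tau_-}E(x,x-\tau_-v)\phi(x-\tau_-v,v),\\
\cL F(x,v)&=\int_0^{\tau_-}e^{-i\om r}E(x,x-rv)F(x-rv,v)dr .
\end{align*}
In the supremum norm and uniformly in $\om$,
\begin{equation}\label{contr}
\|\cJ\|\le1,\qquad\|\cL\|\le1/\sigma_0,\qquad\|(I-\cL\cK)^{-1}\|\le2 .
\end{equation}
We define $\cA_q=\cM_q(I-\cL\cK)^{-1}\cJ$. Applying \eqref{same} to products $h(t)f(x)$ gives
\begin{equation}\label{sameom}
\cA_q(Sf)=\tilde\cA_q(Sf)\ \text{ on }\Sigma,\qquad f\in C_c^\infty(\Sigma),\quad\om\in\R,\quad q\text{ affine}.
\end{equation}

\section{The operators $\cA_q$ and their decomposition into echoes}
\label{sec:echo}

\subsection{Symbols and phases}
The frequency $\om$ is large and positive, and $O(\om^{m+})$ means $O(\om^{m+\ep})$ for every $\ep>0$. A smooth function $b(z;\om)$, with $z$ in a compact set, is a \emph{symbol} in $\cS^m$ if $\pa_z^\beta(\om\pa_\om)^jb=O(\om^{m+})$ for all $\beta,j$. It has \emph{principal part} $b^0(z)$ if $b-\om^mb^0\in\cS^{m-1}$. The letter $M$ denotes a sufficiently large fixed integer.

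We use stationary phase with parameters \cite[section 7.7]{Ho} in the following form. Let $\Phi$ be real, with a single critical point, assumed nondegenerate, in $d$ integration variables. If $b\in\cS^m$ is compactly supported, then $\int e^{-i\om\Phi}b=e^{-i\om\Phi_c}b_1$, where $\Phi_c$ is the critical value and $b_1\in\cS^{m-d/2}$. The principal part of $b_1$ is the value of $b^0$ at the critical point, times a nonzero factor independent of $b$. In particular, for $\theta\in\Sp$, $r>0$ smooth, and $h$ supported where $\theta$ is the only critical point of the phase,
\begin{equation}\label{SP}
\int_{\Sp}e^{-i\om r(v)(1-v\cdot\theta)}h(v)dv=
\begin{cases}
\dfrac{2\pi h(\theta)}{i\om r(\theta)}+O(\om^{-2}\|h\|_{C^M}),&\\[3mm]
\dfrac{\pi\Delta_{\Sp}h(\theta)}{(i\om r(\theta))^2}+O(\om^{-3}\|h\|_{C^M})&\text{if }h(\theta)=0,\ dh(\theta)=0 .
\end{cases}
\end{equation}

A \emph{phase} at $y_*\in\pa X$ is a smooth real function $\psi$ near $y_*$ in $\pa X$ with $|\nabla\psi|<1$. Let $\theta(y)$ be the inward unit vector with tangential component $\nabla\psi(y)$, and let $x(y)=y+\tau_+(y,\theta(y))\theta(y)$. The phase is \emph{regular} if $y\mapsto x(y)$ is a local diffeomorphism at $y_*$. In that case
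\[
\psi'(x(y))=\psi(y)+|x(y)-y|
\]
defines a phase at $x_*=x(y_*)$. Its gradient at $x(y)$ is the tangential component of $\theta(y)$. The rays of $\psi'$ are therefore the specular reflections of those of $\psi$.

\subsection{The echo of an oscillating source}
\begin{theorem}\label{thm:echo}
Let $\psi$ be a regular phase at $y_*$, let $N>0$, and let $O_-,O_+\subset\pa X$ be small neighborhoods of $y_*,x_*$. Let $b\in\cS^m$ be a symbol on $\bar\Gamma_-$ with principal part $b^0$, supported over a sufficiently small neighborhood of $y_*$. Then, uniformly on $\pa X$,
\begin{equation}\label{echo}
\cA_q(e^{-i\om\psi}b)=e^{-i\om\psi}\gamma_q^-+e^{-i\om\psi'}\gamma_q^++\cA_q(e^{-i\om\psi'}b')+O(\om^{-N}),
\end{equation}
where $\gamma_q^\pm\in\cS^{m-1}$ is supported in $O_\pm$ and $b'\in\cS^{m-2}$ is supported over $O_+$. With $x=x(y)$ and $\theta=\theta(y)$, the principal parts of $\gamma_q^+$ and $b'$ are respectively
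\begin{equation}\label{princ}
p_q(x,\theta)U(x)\quad\text{and}\quad\frac{ik(x,v\cdot\theta)}{1-v\cdot\theta}U(x),\qquad\text{where }U(x)=c(x)E(x,y)b^0(y,\theta).
\end{equation}
The function $c$ does not vanish and depends only on $X$ and $\psi$.

If moreover $\tilde X=X$, $\tilde\sigma=\sigma$, $\tilde k=k$ on $O_-\times[-1,1]$ and $\tilde b^0=b^0$, then
\begin{equation}\label{near}
\gamma_q^--\tilde\gamma_q^-\in\cS^{m-2}.
\end{equation}
When $\psi$ and $b$ depend smoothly on a parameter $\lambda$, these statements hold with smooth dependence on $\lambda$ in a sufficiently small neighborhood of a given value.
\end{theorem}
The source $e^{-i\om\psi'}b'$ is the echo. Theorem \ref{thm:echo} is proved in section \ref{sec:pecho} by superposing plane waves, to which we now turn.

\subsection{Plane waves and the regularity of their collision terms}
Fix a chord from $y_*$ to $x_*$ with direction $\theta$. Use orthonormal coordinates $x=(x',x_3)$ with origin $y_*$ and third basis vector $\theta$. For small $\delta>0$, the set $\pa X\cap\{|x'|\le\delta\}$ consists of two discs $D_-\ni y_*$ and $D_+\ni x_*$, and $D_-$ is the graph of a smooth convex function $\varphi$. Put
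\[
s=x_3-\varphi(x'),\qquad\cT=\{|x'|\le\delta,\ 0\le s\le T\},\qquad\varpi(r)=\ln(1+1/r),
\]
with $T={\rm diam}(X)+2$. An \emph{admissible derivative} $D$ is a product of the operators $\pa_{x'}$, $s\pa_s$, $\om\pa_\om$, in the coordinates $(x',s)$, and of derivatives in $v$ and in parameters. The direction $\theta$ may be one of the parameters; the coordinates then move smoothly with it.

Let $\cE^m$ be the space of functions $a(x,v;\om)$ on $\cT\times\Sp$, smooth for $s>0$, such that
\[
|Da|\le C_{D,\ep}\,\om^{m+\ep}\varpi(\om s)\quad\text{for all admissible }D\text{ and all }\ep>0 .
\]
Away from $s=0$, such a function is a symbol in $\cS^{m-1}$. The subspace $\cE_c^m$ consists of the functions vanishing near $|x'|=\delta$ and near $s=T$. We extend them by zero outside $\cT$.

Let $b$ be supported over $D_-\cap\{|x'|\le\delta/2\}$ and let $a\in\cE^m_c$. For $x\in\bar X$ we define
\begin{equation}\label{field}
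\begin{split}
\su[b,a](x,v)={}&e^{-i\om\tau_-(1-v\cdot\theta)}E(x,x-\tau_-v)b(x-\tau_-v,v)\\
&+\int_0^\infty e^{-i\om r(1-v\cdot\theta)}E(x,x-rv)a(x-rv,v)dr .
\end{split}
\end{equation}
The integral includes the part of $\cT$ that lies beyond $D_+$. Write $w=(x-y)/|x-y|$ and $\Psi=|x-y|-\theta\cdot(x-y)$. For a smooth function $P(x,w)$ and $x\in\bar X\cup\cT$, set
\begin{align*}
\sB_Pb(x)&=-\int_{D_-}e^{-i\om\Psi}\frac{E(x,y)P(x,w)}{|x-y|^2}\,b(y,w)\,\nu(y)\cdot w\,d\mu(y),\\
\sV_Pa(x)&=\int_{\cT}e^{-i\om\Psi}\frac{E(x,y)P(x,w)}{|x-y|^2}\,a(y,w)dy .
\end{align*}
In the first integral $\nu(y)\cdot w\le0$ by convexity. Polar coordinates centered at $x$ give
\begin{equation}\label{polar}
\int_{\Sp}P(x,v)\su[b,a](x,v)dv=\sB_Pb(x)+\sV_Pa(x),\qquad x\in\bar X\setminus D_- .
\end{equation}
We write $\sB_k,\sV_k$ when $P(x,w)=k(x,v\cdot w)$, with $v$ as a parameter.

\begin{theorem}\label{thm:reg}
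Let $b\in\cS^m$ and $a\in\cE_c^m$ be as above.

{\rm(i)} We have $\sB_Pb\in\cE^m$ and $|\sB_Pb|\le C\|b\|_{C^M}\varpi(\om s)$. If $b$ has principal part $b^0$, then away from $s=0$ the symbol $\sB_Pb\in\cS^{m-1}$ has principal part
\begin{equation}\label{Bprinc}
\frac{2\pi}{is}P(x,\theta)E(x,x-s\theta)b^0(x-s\theta,\theta).
\end{equation}
If $P$ is a smooth multiple of $\nu(x)\cdot w$ on $D_-$, then $\sB_Pb|_{D_-}\in\cS^{m-2}$.

{\rm(ii)} We have $\sV_Pa\in\cE^{m-1}$, and $\sV_Pa=O(\om^{m-1+})$ uniformly in $\cT$. In addition, $\sV_Pa|_{D_-}\in\cS^{m-1}$ and $\sV_P(sa)|_{D_-}\in\cS^{m-2}$.

{\rm(iii)} The functions $\sB_Pb$ and $\sV_Pa$ are $O(\om^{-\infty})$, uniformly for $x\in\bar X$ such that $x'$ stays at a fixed positive distance from the projection of the support of $b$, respectively of $a$.
\end{theorem}
Theorem \ref{thm:reg} is proved in section \ref{sec:preg}. It says that each collision gains one power of $\om$, up to the boundary. Derivatives such as $s\pa_s$ are the usual way to measure conormal regularity; see \cite[section 18.3]{Ho}.

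\begin{proposition}\label{prop:plane}
Let $\delta$ be small and $N>0$. Let $b\in\cS^m$ be supported over $D_-\cap\{|x'|\le\delta/2\}$ and have a principal part. There is $a\in\cE_c^m$ such that $\su=\su[b,a]$ has the following properties.

{\rm(i)} $a-\chi_0\sB_kb\in\cE_c^{m-1}$. Here $\chi_0$ is a cutoff, independent of $b,\sigma,k$, equal to $1$ near $\bar X\cap\{|x'|\le\delta/2\}$.

{\rm(ii)} $a-\cK\su$ and its derivatives in $v$ are $O(\om^{-N})$ on $(\bar X\setminus D_-)\times\Sp$.

{\rm(iii)} The conclusions of Theorem \ref{thm:echo} hold, smoothly in $\theta$, for $\psi(y)=\theta\cdot y$, $\psi'(x)=\theta\cdot x$, $O_\pm=D_\pm$ and $c=2\pi/(is)$. On $D_+$ we have $\gamma_q^+=\cM_q\su+O(\om^{-N})$, and $a\in\cS^{m-1}$ has principal part $k(x,v\cdot\theta)U(x)$.
\end{proposition}
Proposition \ref{prop:plane} is proved in section \ref{sec:pecho}.

\subsection{Asymptotics of the outgoing moments}
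For $x\in D_+$, put $\ell=s(x)$, $y=x-\ell\theta$, and
\begin{equation}\label{Lambda}
\Lambda_j=\frac{E(x,y)b(y,\theta)}{\ell^j}+\int_{1/\om}^\ell\frac{E(x,x-r\theta)a(x-r\theta,\theta)}{r^j}dr,\qquad j=1,2 .
\end{equation}
\begin{theorem}\label{thm:asy}
Let $\delta$ be small, $b\in\cS^m$, $a\in\cE_c^{m+1}$ and $x\in D_+$. Let $p$ be bounded and measurable on $\Sp$, and smooth where $\nu(x)\cdot v>0$. Then
\begin{equation}\label{asy1}
\int_{\Sp}p(v)\su[b,a](x,v)dv=\frac{2\pi p(\theta)}{i\om}\Lambda_1+R_p[a(x,\cdot)]+O(\om^{m-2+}).
\end{equation}
Here $R_p$ is a linear functional that depends only on $p,\theta,\om$ and satisfies $|R_p[h]|\le C\om^{-1}\|h\|_{C^M}$. If $a(x,\cdot)=0$, then
\begin{equation}\label{asy2}
\begin{split}
\int_{\Sp}(1-v\cdot\theta)p(v)\su[b,a](x,v)dv={}&\frac{2\pi p(\theta)}{(i\om)^2}\Lambda_2\\
&+O\big(\om^{-2}\|\nabla_xa(x,\cdot)\|_{C^M}\big)+O(\om^{m-3+}).
\end{split}
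\end{equation}
\end{theorem}
Theorem \ref{thm:asy} is proved in section \ref{sec:pasy}. The source amplitude $b$ cancels in $\ell\Lambda_2-\Lambda_1$, which is how the scattering coefficient will be isolated.

\section{Uniqueness results}
\label{sec:uniq}

The first result requires no structure of the kernels beyond \eqref{hyp}.
\begin{theorem}\label{thm:X}
If two media have the same measurements on $\Sigma$, then $X=\tilde X$, and $k=\tilde k$ on $\Sigma\times[-1,1]$.
\end{theorem}

The second one allows a phase function that varies with position, provided it is common to the two media.
\begin{theorem}\label{thm:main}
Let two media have the same measurements on $\Sigma$, so that $X=\tilde X$. Assume that
\[
k(x,v\cdot v')=k_0(x)g(x,v\cdot v'),\qquad\tilde k(x,v\cdot v')=\tilde k_0(x)g(x,v\cdot v'),
\]
with $0<g\in C^\infty(\bar X\times[-1,1])$. Then $\sigma=\tilde\sigma$ and $k_0=\tilde k_0$ in $X$.
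\end{theorem}

\begin{corollary}\label{cor}
Let two media have kernels $k_0(x)g(v\cdot v')$ and $\tilde k_0(x)\tilde g(v\cdot v')$. If they have the same measurements on some nonempty open set $\Sigma$, then
\[
X=\tilde X,\qquad\sigma=\tilde\sigma,\qquad k=\tilde k .
\]
\end{corollary}
\begin{proof}
By Theorem \ref{thm:X} and the positivity of the kernels on $\Sigma$, $\tilde g$ is a constant multiple of $g$. We may thus normalize $g=\tilde g>0$ and apply Theorem \ref{thm:main}.
\end{proof}

\begin{remark}\rm
(i) Some positivity of $k$ is necessary. If $k\equiv0$, the data do not depend on the values of $\sigma$ outside the convex hull of $\Sigma$.

(ii) The equality of the kernels on $\Sigma$, and hence the determination of the phase function in Corollary \ref{cor}, uses only $q=1$. The other conclusions use the first moment, and we do not know whether they hold without it.

(iii) Unlike \cite{BJ}, we use an unbounded observation time, because return times to $\Sigma$ are in general unbounded, and we prove no stability estimate.
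\end{remark}

\section{Proof of Theorems \ref{thm:X} and \ref{thm:main}}
\label{sec:pmain}

In this section and the next, the two media have the same measurements on $\Sigma$. After shrinking $\Sigma$, we assume that it is connected. Coefficients already known to agree are given the same extension to $\R^3$, a product $k_0g$ is extended as a product, and the same cutoffs are used for both media once $X=\tilde X$.

A billiard trajectory is a sequence $(x_j,\theta_j)\in\Gamma_-$ in which $x_{j+1}=x_j+\tau_+(x_j,\theta_j)\theta_j$ and $\theta_{j+1}$ is the specular reflection of $\theta_j$ at $x_{j+1}$. Its length up to $x_j$ is denoted by $L_j$. Identify $\Gamma_-$ with the open unit ball bundle of $T^*\pa X$ by taking tangential components. The billiard map is then a symplectic diffeomorphism, and it preserves a finite volume \cite{T}.

We call $(x_*,\theta)\in\Gamma_+$, $x_*\in\Sigma$, \emph{recurrent} if $(x_*,\theta)=(x_J,\theta_{J-1})$ for a trajectory in $X$ with $x_0\in\Sigma$ and $J\ge2$. By Poincar\'e's recurrence theorem, almost every point of $\Gamma_+$ over $\Sigma$ is recurrent.

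We shall use four lemmas. The first two are proved in section \ref{sec:plem1} and the last two in section \ref{sec:plem2}.

\begin{lemma}\label{lem:match}
Let a trajectory in $X$ satisfy $x_0,x_J\in\Sigma$, $J\ge1$. The trajectory in $\tilde X$ with the same initial data satisfies $\tilde x_J=x_J$, $\tilde\theta_{J-1}=\theta_{J-1}$ and $\tilde L_J=L_J$. Moreover, $k=\tilde k$ on $\Sigma\times[-1,1]$.
\end{lemma}

\begin{lemma}\label{lem:virtual}
Let $(x_*,\theta)$ be recurrent. Consider thin tubes around the chords of $X$ and $\tilde X$ that end at $(x_*,\theta)$, with the same exit disc $D_+\subset\Sigma$. There are amplitudes $b,\tilde b\in\cS^0$ on the respective entry discs, to which Proposition \ref{prop:plane} applies, such that
\begin{equation}\label{b0}
b^0(y,v)=\beta(y)\frac{k(y,v\cdot\theta^-(y))}{1-v\cdot\theta^-(y)},\qquad\theta^-(y)=\theta-2(\theta\cdot\nu(y))\nu(y),\qquad\beta(y_*)\ne0,
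\end{equation}
and similarly for $\tilde b^0$, and such that the corresponding fields satisfy
\begin{equation}\label{data3}
\cM_q(\su-\tilde\su)(x)=O(\om^{-3+}),\qquad x\in D_+,\quad q\text{ affine}.
\end{equation}
If $X=\tilde X$ and $\sigma=\tilde\sigma$, the right-hand side is $O(\om^{-4+})$.
\end{lemma}

\begin{lemma}\label{lem:john}
Let $f\in C^\infty(\bar X)$ and $I(x,y)=\int_{[x,y]}f$. Assume that, for each $y\in\pa X$, the tangential derivatives of $I(\cdot,y)$ vanish on $\Sigma\setminus\{y\}$. Then $I=0$ on $\Sigma\times\pa X$.
\end{lemma}

\begin{lemma}\label{lem:cone}
Let $f\in C^\infty(\bar X)$ and $l\in\{0,2\}$. If $l=2$, assume that $f$ and $\nabla f$ vanish on $\Sigma$. If
\[
\int_0^{\tau_-(x,\theta)}f(x-r\theta)\frac{dr}{r^l}=0\quad\text{for all }(x,\theta)\in\Gamma_+\text{ with }x\in\Sigma,
\]
then $f=0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:X}]
The statement on $k$ is part of Lemma \ref{lem:match}. Let $(x_*,\theta)$ be recurrent, and let $\su=\su[b,a]$ and $\tilde\su$ be given by Lemma \ref{lem:virtual}. By Proposition \ref{prop:plane}(iii), the terms of order $\om^{-1}$ in \eqref{data3} give
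\begin{equation}\label{UU}
U=\tilde U\ \text{ on }D_+,\qquad U(x)=\frac{2\pi}{i\ell}E(x,y)b^0(y,\theta),\quad\ell=\tau_-(x,\theta),\ y=x-\ell\theta .
\end{equation}
Since $k=\tilde k$ on $\Sigma$, the same proposition shows that $a-\tilde a\in\cS^{-2}$ on $D_+$.

Let $q(\theta)=0$. Formula \eqref{asy1}, applied to the pair $(0,a)$ with $m=-1$, gives $\cM_q\su[0,a](x)=R_{p_q}[a(x,\cdot)]+O(\om^{-3+})$. Up to $O(\om^{-3+})$, this quantity is the same for both media. By \eqref{data3}, so is $\cM_q\su[b,0](x)$. Replacing $b$ by $b^0$ costs $O(\om^{-3+})$, by the first line of \eqref{SP}. Hence
\begin{equation}\label{ball}
\int_{\Sp}e^{-i\om\tau_-(x,v)(1-v\cdot\theta)}p_qH\,dv=\int_{\Sp}e^{-i\om\tilde\tau_-(x,v)(1-v\cdot\theta)}p_q\tilde H\,dv+O(\om^{-3+}),
\end{equation}
where $H(v)=E(x,y_v)b^0(y_v,v)$ and $y_v=x-\tau_-(x,v)v$.

Take $x=x_*$ and $q=1-v\cdot\theta$. The second line of \eqref{SP} turns \eqref{ball} into $H(\theta)/\ell^2=\tilde H(\theta)/\tilde\ell^2$. On the other hand, \eqref{UU} says that $H(\theta)/\ell=\tilde H(\theta)/\tilde\ell\ne0$. Therefore $\ell=\tilde\ell$. By density and continuity, $\tau_-=\tilde\tau_-$ at all points of $\Gamma_+$ over $\Sigma$. Both bodies being convex, $X=\tilde X$.
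\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The absorption.} We keep the preceding notation, now with $X=\tilde X$. By \eqref{UU}, $H(\theta)=\tilde H(\theta)$. Take $q=e\cdot v$ with $e\perp\theta$. Then $p_q(H-\tilde H)$ vanishes to second order at $\theta$, where its Laplacian is $2p_1(x,\theta)\,e\cdot\nabla(H-\tilde H)(\theta)$. So \eqref{ball} and \eqref{SP} give $d(H-\tilde H)(\theta)=0$ for every $x\in D_+$.

Because $g$ is common to the two media, \eqref{b0} shows that, for $(x,v)$ near $(x_*,\theta)$,
\[
\frac{H(v)}{\tilde H(v)}=\varrho(x,y_v),\qquad\varrho(x,y)=\frac{E(x,y)}{\tilde E(x,y)}\,\frac{\beta(y)k_0(y)}{\tilde\beta(y)\tilde k_0(y)} .
\]
The map $v\mapsto y_v$ is a local diffeomorphism. Thus $\varrho=1$ and $d_y\varrho=0$ on the graph $y=x-\tau_-(x,\theta)\theta$. Differentiating $\varrho=1$ along this graph gives $d_x\varrho=0$ there. In other words, the tangential derivatives in $x$ of $\int_{[x,y]}(\sigma-\tilde\sigma)$ vanish at $(x_*,y_*)$. By density, they vanish for all $x\in\Sigma$ and $y\in\pa X\setminus\{x\}$. Lemma \ref{lem:john} and Lemma \ref{lem:cone} with $l=0$ give $\sigma=\tilde\sigma$.

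\emph{The scattering.} Apply Lemma \ref{lem:virtual} again, now with remainder $O(\om^{-4+})$. As $E=\tilde E$, \eqref{UU} gives $\beta k_0=\tilde\beta\tilde k_0$ on $D_-$. Hence $b^0=\tilde b^0$, that is, $b-\tilde b\in\cS^{-1}$. Let $\varkappa=k_0-\tilde k_0$, which vanishes on $\Sigma$. By Proposition \ref{prop:plane}(i) and Theorem \ref{thm:reg}(i),
\[
a-\tilde a=a^{(1)}+a^{(2)},\qquad a^{(1)}=\chi_0\varkappa\,\sB_gb\in\cE_c^0,\qquad a^{(2)}\in\cE_c^{-1}.
\]
Accordingly $\su-\tilde\su=\su[b-\tilde b,a^{(1)}]+\su[0,a^{(2)}]$. We work at $x=x_*$, where $a^{(1)}(x,\cdot)=0$. Let $\Lambda_1,\Lambda_2$ be given by \eqref{Lambda} for the pair $(b-\tilde b,a^{(1)})$.

Apply \eqref{asy1} to the first field with $m=-1$ and to the second with $m=-2$. The second contributes $O(\om^{-3+})$, so that
\begin{equation}\label{allp}
\int_{\Sp}p(v)(\su-\tilde\su)(x,v)dv=\frac{2\pi p(\theta)}{i\om}\Lambda_1+O(\om^{-3+}).
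\end{equation}
With $p=p_1(x,\cdot)$, the data give
\begin{equation}\label{L1}
\Lambda_1=O(\om^{-2+}).
\end{equation}
The left-hand side of \eqref{allp} is therefore $O(\om^{-3+})$ for every smooth $p$. Since $k(x,\cdot)=\tilde k(x,\cdot)$, Proposition \ref{prop:plane}(ii) shows that $a^{(2)}(x,\cdot)=(a-\tilde a)(x,\cdot)$ is $O(\om^{-3+})$ in $C^M(\Sp)$.

Now take $q=1-v\cdot\theta$. By the last estimate and \eqref{asy1}, $\cM_q\su[0,a^{(2)}](x)=O(\om^{-4+})$. The data then give $\cM_q\su[b-\tilde b,a^{(1)}](x)=O(\om^{-4+})$. By \eqref{Bprinc}, $\|\nabla_xa^{(1)}(x,\cdot)\|_{C^M}\le C\om^{-1}|\nabla\varkappa(x)|$. So \eqref{asy2} yields
\begin{equation}\label{L2}
|\Lambda_2|\le C\om^{-1}|\nabla\varkappa(x)|+O(\om^{-2+}).
\end{equation}

Subtracting the two expressions \eqref{Lambda}, we find
\[
\om(\ell\Lambda_2-\Lambda_1)=\int_{1/\om}^\ell\varkappa(x-r\theta)G_\om(r)\frac{dr}{r^2},
\]
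where $G_\om(r)=\om(\ell-r)E(x,x-r\theta)\,\sB_gb(x-r\theta,\theta)$. By Theorem \ref{thm:reg}(i) and the inequality $r\varpi(r)\le1$, $G_\om$ is uniformly bounded. By \eqref{Bprinc}, on compact subsets of $[0,\ell)$,
\[
G_\om(r)=c_*\,g(x-r\theta,1)+O(\om^{-1+}),\qquad c_*=-2\pi iE(x_*,y_*)b^0(y_*,\theta)\ne0 .
\]
Put $f=\varkappa g(\cdot,1)$. Use this expansion and $\varkappa(x-r\theta)=O(r)$ for $r\le\ell/2$, and dominated convergence for $r\ge\ell/2$. Together with \eqref{L1} and \eqref{L2}, this gives
\begin{equation}\label{final}
\Big|\int_{1/\om}^\ell f(x-r\theta)\frac{dr}{r^2}\Big|\le C|\nabla\varkappa(x)|+o(1),\qquad\om\to\infty .
\end{equation}
The integral equals $-\theta\cdot\nabla f(x)\ln\om+O(1)$, so $\theta\cdot\nabla f(x)=0$. As $f$ vanishes on $\Sigma$ and $\theta$ is transverse to $\Sigma$, we get $\nabla f(x)=0$ and $\nabla\varkappa(x)=0$. Then \eqref{final} reads
\[
\int_0^\ell f(x-r\theta)\frac{dr}{r^2}=0 .
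\]
Both conclusions extend by continuity to all $(x,\theta)\in\Gamma_+$ with $x\in\Sigma$. Lemma \ref{lem:cone} with $l=2$ gives $f=0$, hence $k_0=\tilde k_0$.
\end{proof}

\section{Proof of Lemmas \ref{lem:match} and \ref{lem:virtual}}
\label{sec:plem1}

We first show how to avoid focusing on the boundary and how to separate arrival times. Given a finite trajectory, a phase at $x_j$ is \emph{adapted} if its ray at $x_j$ has direction $\theta_j$. A \emph{chain} is a sequence of adapted phases $\psi_j$, all regular except possibly the last, with $\psi_{j+1}=\psi_j'$.

\begin{lemma}\label{lem:chain}
Let $\psi$ be adapted at $x_i$ and let $\xi$ be local coordinates on $\pa X$ centered at $x_i$. For all but finitely many $\alpha\in\R$, the phase $\psi+\alpha|\xi|^2/2$ is the $i$-th element of a chain.
\end{lemma}
\begin{proof}
The images of the graph of its differential under the iterates of the billiard map are Lagrangian. They define a chain as soon as they are transverse to the fibers of $T^*\pa X$ along the trajectory. If $Q$ is the Hessian of $\psi$ at $x_i$, this means that the graph of $Q+\alpha$ is transverse to finitely many fixed Lagrangian planes. Such a plane has the form $\{(\xi,\zeta):\xi\in V,\ \pi_V\zeta=C\xi\}$, with $V\subset\R^2$ a subspace, $\pi_V$ the orthogonal projection and $C$ symmetric on $V$. Transversality fails only when $\alpha$ is an eigenvalue of $C-\pi_VQ|_V$.
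\end{proof}

\begin{lemma}\label{lem:gate}
Let $\gamma(\om)$ be a symbol. Let $r(\om)$ be a finite sum of terms $e^{-i\om L}c(\om)$, or of integrals of such terms over compact sets of parameters, where the $c$ are symbols and $|L|\ge L_*>0$. If $\gamma+r=O(\om^{-N})$, then $\gamma=O(\om^{-N})$.
\end{lemma}
\begin{proof}
Cut all symbols off for small and negative $\om$. Let $h$ be a Schwartz function whose Fourier transform equals $1$ near $0$ and is supported in $(-L_*,L_*)$. For $c\in\cS^m$, Taylor's formula gives, for every $n$,
\[
\big(h*(e^{-iL\,\cdot}c)\big)(\om)=e^{-i\om L}\sum_{j<n}\frac{c^{(j)}(\om)}{j!}\int_\R h(z)(-z)^je^{iLz}dz+O(\om^{m-n+}).
\]
So $h*\gamma=\gamma+O(\om^{-\infty})$ and $h*r=O(\om^{-\infty})$. Convolution with $h$ preserves the bound $O(\om^{-N})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:match}]
By Lemma \ref{lem:chain}, there is a phase $\psi_0$, with $\psi_0(x_0)=0$, that starts a chain along each of the two trajectories. Let $f=\chi e^{-i\om\psi_0}$, where $\chi\in C_c^\infty(\Sigma)$ has small support and $\chi(x_0)=1$. Apply Theorem \ref{thm:echo} $J$ times, and estimate the last echo by \eqref{contr}. We obtain
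\[
\cA_1(Sf)=\sum_{j=0}^Je^{-i\om\psi_j}\gamma_j+O(\om^{-2J+}),\qquad\psi_j(x_j)=L_j,
\]
where $\gamma_j$ is a symbol supported as close to $x_j$ as we wish. For $j\ge1$, $\gamma_j\in\cS^{1-2j}$ and its principal part at $x_j$ is $p_1(x_j,\theta_{j-1})U_j(x_j)$. Here $U_j(x_j)\ne0$, by \eqref{princ} and the positivity of $k$ on $\pa X$. The same holds in $\tilde X$.

Evaluate \eqref{sameom} at $x_J$. With small enough supports, only the indices for which $x_j=x_J$ or $\tilde x_j=x_J$ contribute. The lengths $L_j$ increase strictly, and so do the $\tilde L_j$. Multiply by $e^{i\om L_J}$ and apply Lemma \ref{lem:gate}. As $\gamma_J(x_J)$ has exact order $\om^{1-2J}$, there must be an index $1\le j\le J$ with
\[
\tilde x_j=x_J,\qquad\tilde L_j=L_J,\qquad\tilde\gamma_j(x_J)=\gamma_J(x_J)+O(\om^{-2J+}).
\]
Comparing orders gives $j=J$.

This applies to all nearby initial data. The first variation formula $dL_J=\theta_{J-1}\cdot dx_J-\theta_0\cdot dx_0$ then gives $(\theta_{J-1}-\tilde\theta_{J-1})\cdot dx_J=0$. The map $(x_0,\theta_0)\mapsto x_J$ is a submersion and both directions are outgoing, so $\tilde\theta_{J-1}=\theta_{J-1}$. It follows that
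\begin{equation}\label{UJ}
\tilde\psi_J=\psi_J\text{ near }x_J,\qquad\tilde U_J(x_J)=U_J(x_J).
\end{equation}

Suppose next that also $x_i\in\Sigma$ for some $0<i<J$, and let $b_i$ be the amplitude of the $i$-th echo. By \eqref{princ}, $U_J(x_J)=F\,b_i^0(x_i,\theta_i)$, where $F\ne0$ depends only on the medium and on $\psi_i$. We use \eqref{UJ} three times. On the trajectory from $x_0$ to $x_i$, it gives $\tilde\psi_i=\psi_i$ and $\tilde U_i(x_i)=U_i(x_i)$. From $x_i$ to $x_J$, with a source of phase $\psi_i$, it gives $\tilde F=F$. From $x_0$ to $x_J$, it then gives $\tilde b_i^0(x_i,\theta_i)=b_i^0(x_i,\theta_i)$. By \eqref{princ},
\[
k(x_i,\theta_i\cdot\theta_{i-1})=\tilde k(x_i,\theta_i\cdot\theta_{i-1}).
\]
By recurrence in both time directions, this holds for almost every $(x_i,\theta_i)\in\Gamma_-$ over $\Sigma$. Since $\theta_i\cdot\theta_{i-1}=1-2(\nu(x_i)\cdot\theta_i)^2$ ranges over $[-1,1)$, continuity concludes the proof.
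\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:virtual}]
Take a trajectory in $X$ from $x_0\in\Sigma$ that arrives at $(x_J,\theta_{J-1})=(x_*,\theta)$, $J\ge2$. By Lemma \ref{lem:match}, the trajectory in $\tilde X$ with the same initial data also arrives there after $J$ chords. Prolong both by two chords. With coordinates $\xi$ centered at $x_*$, define
\[
\psi_J^\lambda(x)=\theta\cdot x+\frac\alpha2|\xi(x)-\lambda|^2,\qquad\lambda\in\R^2 .
\]
By Lemma \ref{lem:chain}, we may choose $\alpha\ne0$ so that $\psi_J^0$ belongs to a chain along each trajectory. For small $\lambda$, we get phases $\psi_j^\lambda$ and $\tilde\psi_j^\lambda$, $0\le j\le J+2$, that depend smoothly on $\lambda$. By Lemma \ref{lem:match}, $\psi_0^\lambda=\tilde\psi_0^\lambda$. We use the source $Sf$, with
\[
f(x)=\om^{2J-1}\chi(x)\int e^{-i\om\psi_0^\lambda(x)}\chi_-(\lambda)d\lambda .
\]
Here $\chi\in C_c^\infty(\Sigma)$ equals $1$ near $x_0$. The cutoff $\chi_-$, and a second cutoff $\chi_+$ used below, equal $1$ near $\lambda=0$. The supports are chosen backwards along the trajectories: first the neighborhoods of $x_{J+2},x_{J+1},x_J$ and the support of $\chi_+$; then the tubes, so thin that $\chi_+=1$ near $\xi(D_+)$; and last the neighborhoods of $x_{J-1},\dots,x_0$ and the supports of $\chi_-$ and $\chi$.

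\emph{The first $J-1$ chords.} Applying Theorem \ref{thm:echo} $J-1$ times under the integral produces the echo
\begin{equation}\label{lastsource}
\int e^{-i\om\psi_{J-1}^\lambda(y)}b^\lambda(y,v)\chi_-(\lambda)d\lambda,\qquad b^\lambda\in\cS^1,
\end{equation}
supported near $y_*=x_{J-1}$. The phase $\psi_{J-1}^\lambda(y)$ is the critical value in $x\in\pa X$ of $\psi_J^\lambda(x)-|x-y|$. This critical point is nondegenerate, because $\psi_{J-1}^\lambda$ is regular and the mixed Hessian of $|x-y|$ on $\pa X\times\pa X$ is invertible.

As a function of $(x,\lambda)$, the same expression has its critical point where $\lambda=\xi(x)$ and $x-y$ is parallel to $\theta$, with critical value $\theta\cdot y$. This point is nondegenerate too, since $\alpha\ne0$ and $\theta\cdot x-|x-y|$ has a nondegenerate maximum on $\pa X$. Consequently $\lambda\mapsto\psi_{J-1}^\lambda(y)$ has a nondegenerate critical point with value $\theta\cdot y$. For that $\lambda$, the ray leaves $y$ in the direction $\theta$ and therefore reaches $y$ in the direction $\theta^-(y)$. By stationary phase, \eqref{lastsource} equals $e^{-i\om\theta\cdot y}b$ with $b\in\cS^0$, and \eqref{princ} gives \eqref{b0}.

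\emph{The last chord.} Proposition \ref{prop:plane} applied to this source produces a term supported in $D_-$, the term $e^{-i\om\theta\cdot x}\gamma_q^+$, and an echo $e^{-i\om\theta\cdot x}b'$ with $b'\in\cS^{-2}$ supported over $D_+$.

\emph{The later echoes.} We write
\[
e^{-i\om\theta\cdot x}b'=\frac{i\alpha\om}{2\pi}\int e^{-i\om\psi_J^\lambda(x)}b'\chi_+(\lambda)d\lambda+O(\om^{-\infty})
\]
and apply Theorem \ref{thm:echo} twice more. The remaining echo is $O(\om^{-5+})$. The only new term with phase $\psi_J^\lambda$ is the term $\gamma^-_q$ of \eqref{echo}, which lies in $\cS^{-2}$. After integration in $\lambda$ it becomes $e^{-i\om\theta\cdot x}n_q$ with $n_q\in\cS^{-3}$.

For $x\in D_+$ we have thus obtained
\[
\cA_q(Sf)(x)=e^{-i\om\theta\cdot x}(\gamma_q^++n_q)(x)+\sum_{j\ne J}\int e^{-i\om\psi_j^\lambda(x)}\gamma_j^\lambda(x)d\lambda+O(\om^{-5+}),
\]
with symbols $\gamma_j^\lambda$ supported near $x=x_j$, $\lambda=0$. On these supports, $\psi_j^\lambda(x)-\theta\cdot x$ is close to $L_j-L_J\ne0$ when $x\in D_+$. The same formula holds for $\tilde X$. By \eqref{sameom}, Lemma \ref{lem:gate} and Proposition \ref{prop:plane}(iii),
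\[
\cM_q(\su-\tilde\su)(x)=(\tilde n_q-n_q)(x)+O(\om^{-5+}),
\]
which proves \eqref{data3}. In particular $U=\tilde U$ on $D_+$. As $k=\tilde k$ on $\Sigma$, the symbols $b'$ and $\tilde b'$ have the same principal part. If $X=\tilde X$ and $\sigma=\tilde\sigma$, then \eqref{near} gives $n_q-\tilde n_q\in\cS^{-4}$, which is the last assertion.
\end{proof}

\section{Proof of Lemmas \ref{lem:john} and \ref{lem:cone}}
\label{sec:plem2}

\begin{proof}[Proof of Lemma \ref{lem:john}]
Since $\Sigma\setminus\{y\}$ is connected, $I(x,y)=G(y)$ for $x\in\Sigma$, with $G$ smooth on $\pa X$. Letting $x\to y$ shows that $G=0$ on $\Sigma$. The mean of $f$ over arbitrarily short chords then vanishes, so $f=0$ on $\Sigma$.

Extend $f$ smoothly to $\R^3$, so that $I$ is smooth off the diagonal of $\R^3\times\R^3$. With $\ell=|x-y|$ and $w=(x-y)/\ell$,
\begin{equation}\label{ends}
w\cdot\nabla_xI=f(x),\qquad w\cdot\nabla_yI=-f(y).
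\end{equation}
Let $Q=(\pa_{x_i}\pa_{y_j}I)$. Differentiating $I=\ell\int_0^1f(y+t(x-y))dt$ gives, for $e,e'\perp w$,
\[
e\cdot Qe'=-\frac{e\cdot e'}{\ell^2}I+\ell\int_0^1t(1-t)\nabla^2f(y+t(x-y))(e,e')dt .
\]
So $Q$ is symmetric on $w^\perp$, which is John's equation \cite{J}. Differentiating the second identity of \eqref{ends} in $x$ gives $e\cdot Qw=-\ell^{-1}e\cdot\nabla_yI$ for $e\perp w$.

Now let $x\in\Sigma$ and $y\in\pa X\setminus\{x\}$. The hypothesis and the first identity of \eqref{ends} show that the full gradient $\nabla_xI$ vanishes. Differentiating in $y$ along $\pa X$, we see that $Q$ annihilates $T_y\pa X$.

Suppose that $e=\nu(y)\times w\ne0$. This vector is tangent at $y$ and orthogonal to $w$. Let $e'$ be the projection of $\nu(y)$ on $w^\perp$. Then $e'-cw\in T_y\pa X$ for $c=|e'|^2/(\nu(y)\cdot w)\ne0$. Hence
\[
0=e'\cdot Qe=e\cdot Qe'=c\,e\cdot Qw=-\frac c\ell\,dG(y)e .
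\]
As $x$ varies in $\Sigma$, $w$ fills an open subset of $\Sp$, so the vectors $e$ span $T_y\pa X$. Thus $G$ is constant, and it vanishes because it does so on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cone}]
Let $x\in\Sigma$. We have $|f(y)|\le C|y-x|^l$. In polar coordinates, the hypothesis gives
\begin{equation}\label{homog}
\int_Xf(y)H(y-x)dy=0
\end{equation}
for every function $H$ that is bounded on $\Sp$ and positively homogeneous of degree $-2-l$. For $n\in\Sp$ and ${\rm Im}\,z>0$, let
\[
\Phi(n,z)=\int_X\frac{f(y)dy}{(y\cdot n-z)^{2+l}}=\int_\R\frac{\mathcal Rf(n,t)dt}{(t-z)^{2+l}},
\]
where $\mathcal Rf(n,t)$ is the integral of $f$ over $X\cap\{y\cdot n=t\}$. A plane that meets $X$ is transverse to $\pa X$, so $\mathcal Rf$ is smooth near such a plane. Therefore $\Phi$ extends continuously to real $z$ near $(n,x\cdot n)$ whenever $n\ne\pm\nu(x)$.

Let $h\in C_c^\infty(\Sp\setminus\{\pm\nu(x)\})$ and $\ep>0$. Then
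\[
H_\ep(y):=\int_{\Sp}\frac{h(n)dn}{(y\cdot n-i\ep)^{2+l}}=\frac1{|y|^{2+l}}\int_{-1}^1\frac{h_y(t)dt}{(t-i\ep/|y|)^{2+l}},
\]
where $h_y(t)$ is $2\pi$ times the mean of $h$ on the circle $n\cdot y=t|y|$. The functions $h_y$ are uniformly bounded, and uniformly smooth near $t=0$. Hence $|H_\ep(y)|\le C|y|^{-2-l}$, and $H_\ep$ converges pointwise as $\ep\to0$ to a homogeneous function of degree $-2-l$. By dominated convergence and \eqref{homog},
\[
\int_{\Sp}h(n)\Phi(n,x\cdot n)dn=\lim_{\ep\to0}\int_Xf(y)H_\ep(y-x)dy=0 .
\]
So $\Phi(n,x\cdot n)=0$ for $x\in\Sigma$ and $n\ne\pm\nu(x)$.

Fix $x_0\in\Sigma$ and $n\ne\pm\nu(x_0)$. As $x$ varies near $x_0$, $x\cdot n$ fills an interval. By the reflection principle, $\Phi(n,\cdot)\equiv0$. Expanding at $z=\infty$ gives $\int_Xf(y)(y\cdot n)^jdy=0$ for all $j\ge0$. All moments of $f$ therefore vanish, and $f=0$.
\end{proof}

\section{Proof of Proposition \ref{prop:plane} and Theorem \ref{thm:echo}}
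\label{sec:pecho}

Let $\ell_*=|x_*-y_*|$. Choose $\chi_*\in C^\infty(\Sp)$, equal to $1$ near $\theta$ and supported where $\nu(x_*)\cdot v>0>\nu(y_*)\cdot v$. We take $\delta$ so small that
\begin{equation}\label{thin}
\begin{array}{l}
\pm\nu(x)\cdot v>0\ \text{ for }x\in D_\pm,\ v\in{\rm supp}\,\chi_*;\\
\chi_*=1\text{ near }(x-y)/|x-y|\ \text{ for }x\in D_+,\ y\in\cT,\ s(y)\le\ell_*/2 .
\end{array}
\end{equation}
These conditions persist under small changes of $\theta$.

\begin{proof}[Proof of Proposition \ref{prop:plane}]
\emph{Construction of $a$.} Fix an integer $n>m+N$. Choose cutoffs $\chi_0,\dots,\chi_n$, supported in $\{|x'|\le3\delta/4,\ s<T\}$ and independent of $s$ for $s\le T-1$. In that range of $s$, we require that $\chi_0=1$ near $|x'|\le\delta/2$ and that $\chi_{j+1}=1$ near the support of $\chi_j$. Put
\[
a_0=\chi_0\sB_kb,\qquad a_{j+1}=\chi_{j+1}\sV_ka_j,\qquad a=a_0+\dots+a_n .
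\]
By Theorem \ref{thm:reg}, $a_j\in\cE_c^{m-j}$, which proves (i). The function $a$ is bounded for each $\om$, because $|\nu\cdot w||x-y|^{-2}d\mu$ is the element of solid angle. By \eqref{polar},
\[
\cK\su-a=(1-\chi_0)\sB_kb+\sum_{j<n}(1-\chi_{j+1})\sV_ka_j+\sV_ka_n ,
\]
and (ii) follows from Theorem \ref{thm:reg}(ii)--(iii). The principal part of $a$ on $D_+$ is given by \eqref{Bprinc}.

\emph{The incoming trace.} Let $x\in D_+$ and $v\in{\rm supp}(1-\chi_*)$. By \eqref{thin}, the first term of \eqref{field} vanishes, and the half-line $x-rv$ meets $\cT$ only where $s>\ell_*/2$. There $a\in\cS^{m-1}$. Since $1-v\cdot\theta$ is bounded below, repeated integration by parts in $r$ shows that $\su\in\cS^{m-2}$ on this set, with
\begin{equation}\label{halo}
\su(x,v)-\frac{a(x,v)}{i\om(1-v\cdot\theta)}\in\cS^{m-3}.
\end{equation}
It also shows that $\su=O(\om^{-\infty})$ there if $a$ vanishes near $x$. By \eqref{thin}, this covers all $(x,v)\in\bar\Gamma_-$ with $x\in D_+$.

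Let $\chi_\sharp(x')$ equal $1$ for $|x'|\le7\delta/8$ and vanish near $|x'|=\delta$. We define $b'=-\chi_\sharp\su$ on $\bar\Gamma_-$ over $D_+$. By \eqref{halo}, its principal part is the one in \eqref{princ}.

Now let $(x,v)\in\bar\Gamma_-$ with $x\notin D_+$. The half-line $x-rv$, $r>0$, avoids $\bar X$. It can meet $\cT$ only at points $y_++t\theta$ with $y_+\in D_+$ and $t>0$. In that case convexity gives $\nu(y_+)\cdot v<0$, so $v\notin{\rm supp}\,\chi_*$. Integration by parts, this time without boundary terms, shows that the integral in \eqref{field} is $O(\om^{-\infty})$.

Therefore $u=e^{-i\om\theta\cdot x}\su$ satisfies, on $\bar X\times\Sp$,
\[
u=\cJ\big(e^{-i\om\theta\cdot x}(b-b')\big)+\cL\cK u+O(\om^{-N}).
\]
By \eqref{contr},
\begin{equation}\label{pre}
\cA_q(e^{-i\om\theta\cdot x}b)=e^{-i\om\theta\cdot x}\cM_q\su+\cA_q(e^{-i\om\theta\cdot x}b')+O(\om^{-N}).
\end{equation}

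\emph{The outgoing moments.} Let $P=qW\,\nu(x)\cdot v$. We have just seen that, on $\pa X\setminus D_+$ and on $D_+\cap\{|x'|\ge7\delta/8\}$, the integral in \eqref{field} is negligible for incoming $v$. On these sets we thus have
\[
\cM_q\su=\sB_Pb+\sV_Pa+O(\om^{-\infty}).
\]
By Theorem \ref{thm:reg}(iii), this is $O(\om^{-\infty})$ for $|x'|\ge7\delta/8$. On $D_-$ we put $\gamma_q^-=\chi_\sharp(\sB_Pb+\sV_Pa)$, which lies in $\cS^{m-1}$ by Theorem \ref{thm:reg}(i)--(ii). On $D_+$ we put $\gamma_q^+=\chi_\sharp\cM_q\su$ and write
\[
\cM_q\su=\sB_{\chi_*P}b+\sV_{\chi_*P}a+\int_{\nu\cdot v>0}(1-\chi_*)P\,\su\,dv .
\]
The last two terms are in $\cS^{m-2}$, and the principal part of the first is \eqref{Bprinc}. With \eqref{pre}, this proves \eqref{echo} and \eqref{princ}.

Finally, under the assumptions of \eqref{near}, $k-\tilde k$ is $s$ times a smooth function in $\cT$, and $b-\tilde b\in\cS^{m-1}$. By (i), $a-\tilde a\in s\,\cE_c^m+\cE_c^{m-1}$. Theorem \ref{thm:reg}(i)--(ii) then gives $\gamma_q^--\tilde\gamma_q^-\in\cS^{m-2}$. All the estimates used include derivatives in $\theta$ and in the other parameters.
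\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:echo}]
For $x,z\in\pa X$ and $\theta\in\Sp$, let $\Phi(x;z,\theta)=\psi(z)+\theta\cdot(x-z)$. For $(z,\theta)$ near $(y_*,\theta(y_*))$, the equations $d_{z,\theta}\Phi=0$ say that $\theta=\theta(z)$ and that $x-z$ is parallel to $\theta$. Their differential in $(\theta,x)$ is invertible, because $\theta$ is transverse to $\pa X$ at $z$ and at $x$. The Hessian of $\Phi$ in $(z,\theta)$ is thus nondegenerate exactly where the critical set projects locally diffeomorphically to $x$.

For $x$ near $y_*$, the critical set is $x=z$ and the critical value is $\psi(x)$. For $x$ near $x_*$, the critical set is $x=x(z)$ and the critical value is $\psi'(x)$. Both critical points are nondegenerate, the second because $\psi$ is regular.

Let $\chi(z,\theta)$ have small support and equal $1$ near $(y_*,\theta(y_*))$. For $y$ near $y_*$,
\[
\om^2\iint e^{-i\om\Phi(y;z,\theta)}\chi\,d\mu(z)d\theta=e^{-i\om\psi(y)}c_1(y;\om),
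\]
where $c_1\in\cS^0$ has a nonvanishing principal part. If the support of $b$ is small enough, then
\[
e^{-i\om\psi(y)}b(y,v)=\om^2\iint e^{-i\om(\psi(z)-\theta\cdot z)}\chi(z,\theta)\Big[e^{-i\om\theta\cdot y}\frac{b(y,v)}{c_1(y)}\Big]d\mu(z)d\theta .
\]
Apply Proposition \ref{prop:plane} to the bracket, with $N+2$ in place of $N$ and with $\delta$ and ${\rm supp}\,\chi$ so small that $D_\pm\subset O_\pm$. Then integrate $\gamma_q^-$, $\gamma_q^+$ and $b'$ in $(z,\theta)$ by stationary phase. Their orders are preserved, which gives \eqref{echo} and \eqref{near}. The principal parts of $\gamma_q^+$ and $b'$ are evaluated at $\theta=\theta(y)$ and multiplied by the same nonzero factor, which depends only on $X$ and $\psi$. This gives \eqref{princ}. Every step is smooth in additional parameters.
\end{proof}

\section{Proof of Theorem \ref{thm:asy}}
\label{sec:pasy}

We treat \eqref{asy1} ($j=1$) and \eqref{asy2} ($j=2$) together, with the weight $(1-v\cdot\theta)^{j-1}p(v)$. Since $\Delta_{\Sp}(1-v\cdot\theta)=2$ at $v=\theta$, \eqref{SP} gives
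\begin{equation}\label{SPj}
\int_{\Sp}e^{-i\om r(v)(1-v\cdot\theta)}(1-v\cdot\theta)^{j-1}h(v)dv=\frac{2\pi h(\theta)}{(i\om r(\theta))^j}+O(\om^{-j-1}\|h\|_{C^M}).
\end{equation}
Use a cutoff in $s$ to write $a=a^\flat+a^\sharp$, with $a^\flat$ supported in $s\le\ell_*/2$ and $a^\sharp$ in $s\ge\ell_*/4$.

\emph{The terms $b$ and $a^\flat$.} For small $\delta$, they contribute only for $v$ close to $\theta$. By \eqref{thin}, the half-line $x-rv$ then crosses the level surfaces of $s$ transversally. Let $r_s(v)$ be the value of $r$ at level $s$. We have $r_s(\theta)=\ell-s$, which is bounded below, and $|\pa_sr_s(\theta)|=1$. Change variables from $r$ to $s$ in \eqref{field}, and apply \eqref{SPj} for each fixed $s$ and to the term $b$. Only derivatives of $a^\flat$ in $x'$ and $v$ occur. We obtain the contributions of $b$ and $a^\flat$ to $2\pi p(\theta)(i\om)^{-j}\Lambda_j$, with an error
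\[
\om^{-j-1}\Big(O(\om^{m+})+O(\om^{m+1+})\int_0^T\varpi(\om s)ds\Big)=O(\om^{m-j-1+}).
\]

\emph{The term $a^\sharp$.} Put $A(r,v)=E(x,x-rv)a^\sharp(x-rv,v)$. This function is smooth and compactly supported on $[0,\infty)\times\Sp$, and its $C^{M+2}$ norm $\|A\|$ is $O(\om^{m+})$. We must estimate
\begin{align*}
e_j[A]={}&\int_{\Sp}\int_0^\infty e^{-i\om r(1-v\cdot\theta)}(1-v\cdot\theta)^{j-1}p(v)A(r,v)\,dr\,dv\\
&-\frac{2\pi p(\theta)}{(i\om)^j}\int_{1/\om}^\infty\frac{A(r,\theta)}{r^j}dr .
\end{align*}
Let $A_0=\|\pa_r^{j-1}A(0,\cdot)\|_{C^M}$. As $A(0,\cdot)=0$ when $j=2$, in both cases $\|A(r,\cdot)\|_{C^M}\le Cr^{j-1}(A_0+r\|A\|)$.

Split $p=(1-\chi_*)p+\chi_*p$. For the first part, integration by parts in $r$ gives the bound $C(\om^{-j}A_0+\om^{-j-1}\|A\|)$. For the second part, the region $r\le1/\om$ obeys the same bound directly. For $r\ge1/\om$ we apply \eqref{SPj} with large parameter $\om r$. Its main term is the one subtracted in $e_j[A]$, and its error is $O((\om r)^{-j-1}r^{j-1}(A_0+r\|A\|))$. Integrating in $r$, we obtain
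\begin{equation}\label{ej}
|e_j[A]|\le C\big(\om^{-j}A_0+\om^{-j-1}\|A\|\ln\om\big).
\end{equation}
For $j=2$ we have $A_0\le C\|\nabla_xa(x,\cdot)\|_{C^M}$, and \eqref{asy2} follows.

For $j=1$, fix $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$, and define $R_p[h]=e_1[\chi(r)h(v)]$. The bound on $R_p$ follows from \eqref{ej}. Applying \eqref{ej} to $A-\chi(r)A(0,v)$ gives $e_1[A]=R_p[a(x,\cdot)]+O(\om^{m-2+})$. This proves \eqref{asy1}.\hfill$\Box$

\section{Proof of Theorem \ref{thm:reg}}
\label{sec:preg}

\emph{Coordinates.} For $x,y\in\cT$, write $t=s(x)$ and $s=s(y)$, and let
\[
\zeta=(\zeta',\zeta_3)=(x'-y',t-s)=\rho\hat\zeta,\qquad\rho\ge0,\quad\hat\zeta\in\Sp .
\]
Then $dy=d\zeta$ and $x-y=(\zeta',\zeta_3+\varphi(x')-\varphi(x'-\zeta'))$, which does not depend on $t$. In this proof, \emph{smooth} means smooth in $(x',t,\rho,\hat\zeta)$ and in the parameters, up to $\rho=0$. The vector $(x-y)/\rho$ is smooth and does not vanish. Hence $w$, $|x-y|/\rho$, $\Psi/\rho$ and $E(x,y)$ are smooth. Moreover $w=\theta$ if and only if $\hat\zeta=\theta=(0,0,1)$. Near $\hat\zeta=\theta$,
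\begin{equation}\label{Psi}
\Psi=\frac{|\zeta'|^2}{|x-y|+x_3-y_3},
\end{equation}
and elsewhere $\Psi/\rho$ is positive. Consequently
\begin{equation}\label{lower}
\Psi\ge c(\rho-\zeta_3)\ge c(\rho-|\zeta_3|).
\end{equation}
It also follows from \eqref{Psi} that $\pa_{x'}\Psi$, $\zeta_3\pa_{\zeta_3}\Psi$ and the derivatives of $\Psi$ in the parameters are smooth multiples of $\Psi$.

\emph{A vector field.} We claim that there is $Z=\rho\sum_{j=1}^3c_j\pa_{\zeta_j}$, with smooth $c_j$, such that
\begin{equation}\label{Z}
Z\Psi=\Psi,\qquad c_3=0\ \text{ where }\hat\zeta_3\ge-c_0,
\end{equation}
for some $c_0>0$. The equation being linear in $Z$, it suffices to construct $Z$ locally and to use a partition of unity. There are three regions.

Near $\hat\zeta=\theta$, \eqref{Psi} shows that $\zeta'\cdot\pa_{\zeta'}\Psi/\Psi$ is smooth and equals $2$ at $\hat\zeta=\theta$. We take for $Z$ a multiple of $\zeta'\cdot\pa_{\zeta'}$.

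Where $\hat\zeta_3<0$, we have $\pa_{\zeta_3}\Psi=w_3-1\ne0$, and we take a multiple of $\rho\pa_{\zeta_3}$.

Suppose finally that $\hat\zeta_3\ge0$ and $\hat\zeta\ne\theta$, and let $n=(-\nabla\varphi(y'),1)$. The gradient $\pa_{\zeta'}\Psi$ vanishes only if $w-\theta$ is parallel to $n$. As $w\ne\theta$, this would force $w\cdot n=-\theta\cdot n=-1$. But the convexity of $\varphi$ gives $(x-y)\cdot n\ge\zeta_3$, so $w\cdot n\ge0$. Hence $\pa_{\zeta'}\Psi\ne0$, and we take a multiple of $\rho\pa_{\zeta_1}$ or of $\rho\pa_{\zeta_2}$. This proves \eqref{Z}.

The field $Z$ is smooth in $(\rho,\hat\zeta)$ and tangent to $\rho=0$. On the support of $c_3$ we have $s=t-\zeta_3\ge c_0\rho$. Every $Z^j[a(y,w)]$ is therefore bounded by finitely many admissible derivatives of $a$ at $(y,w)$.

\emph{The basic estimate.} Consider integrals of the form
\begin{equation}\label{form}
\int(\om\Psi)^le^{-i\om\Psi}F\,a(y,w)\frac{d\zeta}{\rho^2},\qquad l\in\{0,1,2,\dots\},\quad F\text{ smooth},
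\end{equation}
of which $\sV_Pa$ is one. Assume that $|Da|\le C_D\,h(s)$ for all admissible $D$, where $h$ is a multiple, depending on $\om$, of $\varpi(\om s)$ or of $1$. We may suppose that $a$ vanishes near $s=0$. Indeed, cutting $a$ off at $s\sim\ep$ preserves these bounds uniformly, and the integrals converge as $\ep\to0$.

For $r\ge0$ we can write $r^le^{-ir}=\sum_j(r\pa_r)^jf_j(r)$, a finite sum with $f_j$ smooth and $|f_j|\le C(1+r)^{-2}$. To see this, put the part near $r=0$ in $f_0$, and for large $r$ iterate
\[
e^{-ir}\kappa=r\pa_r\big(ie^{-ir}\kappa/r\big)-ie^{-ir}\,r\pa_r(\kappa/r),
\]
which lowers the order of the amplitude $\kappa(r)$ by one. By \eqref{Z}, $(\om\Psi)^le^{-i\om\Psi}=\sum_jZ^j[f_j(\om\Psi)]$. We integrate by parts with respect to $\rho^{-2}d\zeta=d\rho\,d\hat\zeta$. There are no boundary terms, and \eqref{form} is bounded by $C\int(1+\om\Psi)^{-2}h(s)\rho^{-2}d\zeta$. For fixed $\zeta_3\neq0$, \eqref{lower} gives
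\begin{equation}\label{slice}
\int\frac{d\zeta'}{\rho^2(1+\om\Psi)^2}\le2\pi\int_0^\infty\frac{dr}{(\om|\zeta_3|+r)(1+cr)^2}\le C\varpi(\om|\zeta_3|).
\end{equation}

\emph{Derivatives.} An admissible derivative of \eqref{form} is a finite sum of integrals of the same form, with $a$ replaced by its admissible derivatives. For $\pa_{x'}$, $\om\pa_\om$ and the parameters, this follows from the remark after \eqref{lower}. For $t\pa_t$, use the identity
\[
t\pa_t[a(\cdot,t-\zeta_3,\cdot)]=(s\pa_sa)(\cdot,t-\zeta_3,\cdot)-\zeta_3\pa_{\zeta_3}[a(\cdot,t-\zeta_3,\cdot)],
\]
and integrate the last term by parts. The field $\zeta_3\pa_{\zeta_3}$ is smooth and tangent to $\rho=0$, and it maps $\Psi$ to a smooth multiple of $\Psi$. We have shown that
\begin{equation}\label{conv}
|D\sV_Pa(x)|\le C_D\int_0^T\varpi(\om|t-s|)h(s)ds,\qquad0\le t\le T .
\end{equation}

\emph{Proof of {\rm(ii)}.} We have $\int_0^T\varpi(\om s)ds\le C\om^{-1}\ln\om$, and
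\[
\int_0^T\varpi(\om|t-s|)\varpi(\om s)ds\le\frac{C\ln\om}{\om(1+\om t)}\le\frac{C\ln\om}{\om}\varpi(\om t).
\]
For $\om t\le1$, the first inequality follows from $\varpi\in L^2(0,\infty)$. For $\om t\ge1$, it holds because one of $s$ and $|t-s|$ is at least $t/2$. With \eqref{conv}, this gives the first three assertions of (ii). For the last one, apply \eqref{conv} to $sa$ with $h=\om^{m-1+\ep}$, which is allowed since $s\varpi(\om s)\le1/\om$.

\emph{Proof of {\rm(i)}.} The function $\sB_Pb$ has the form \eqref{form}, with $b$ in place of $a$ and with integration in $\zeta'$ only, on the slice $\zeta_3=t$. By \eqref{Z}, $Z$ is tangent to this slice. Its divergence for the measure $\rho^{-2}d\zeta'$ is smooth. The derivative $t\pa_t$ acts on the integrand as $t\pa_t+\zeta_3\pa_{\zeta_3}$. The same argument and \eqref{slice} thus bound every admissible derivative of $\sB_Pb$ by $\varpi(\om t)$ times a seminorm of $b$.

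For $t$ bounded below, the only critical point on the slice is $w=\theta$. Using $w$ as the variable near this point, \eqref{SP} gives \eqref{Bprinc}.

On the slice $t=0$, both $\nu(x)\cdot w$ and $\nu(y)\cdot w$ vanish at $\rho=0$. If $P$ contains the first factor, then $F$ is a smooth multiple of $\rho^2$, and this is preserved by $Z$ and by the derivatives. The bound \eqref{slice} is then replaced by $\int_{|\zeta'|\le2\delta}(1+c\om|\zeta'|)^{-2}d\zeta'=O(\om^{-2}\ln\om)$. Hence $\sB_Pb|_{D_-}\in\cS^{m-2}$.

\emph{Proof of {\rm(iii)}.} Here $|x'-y'|$ is bounded below, so the kernels are not singular and $\nabla_y\Psi=\theta-w\ne0$. If $y\in D_-$, then $\nu(y)\cdot\theta<0$ and $\nu(y)\cdot w\le0$, so the tangential components of the distinct unit vectors $\theta$ and $w$ differ. There is therefore a vector field in $y$, tangent to $D_-$ and uniformly smooth, that maps $\Psi$ to $1$. Each integration by parts along it gains a factor $\om^{-1}$ and involves only admissible derivatives.\hfill$\Box$

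\end{document}
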